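\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PL}{\mathit{PL}}

\title{The number of local maxima of the likelihood for the generalized extreme value and generalized Pareto distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized extreme value and generalized Pareto distributions are routinely fitted by searching for a local maximum of the likelihood. For the three-parameter Weibull subfamily, Rockette, Antle and Klimko conjectured in 1974 that no sample produces more than two stationary points, which would make the local maximum unique. We disprove the conjecture and show that no constant can replace two: for every large $n$, an open set of samples of size $n$ has at least $n^{1/5}$ local maxima. Two local maxima can occur inside every interval of shape parameters above $-1$, however short. For the generalized Pareto distribution we obtain a sharp answer. A sample with $k$ distinct values has at most $k-1$ local maxima, the bound is attained near arbitrarily prescribed shapes, and the worst case over samples of size $n$ has exact order $n$.
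\end{abstract}

\section{Introduction}\label{sec:intro}

Most analyses of extremes begin by fitting a distribution to block maxima or to threshold exceedances, and the fit is usually whichever local maximum of the likelihood a numerical search returns. It matters, then, whether the search has only one possible outcome. The known uniqueness theorems are asymptotic. This paper treats the question for a fixed sample and measures how badly uniqueness can fail.

The model for block maxima is the generalized extreme value (GEV) distribution
\[
P_{\btheta}(y)=\exp\left\{-\left[1+\xi\,\frac{y-\mu}{\tau}\right]^{-1/\xi}\right\},\qquad 1+\xi\,\frac{y-\mu}{\tau}>0,
\]
where $\btheta=(\tau,\mu,\xi)$ consists of a scale $\tau>0$, a location $\mu$ and a shape $\xi$, and the case $\xi=0$ is read as a limit. Write $L_n(\btheta)$ for the log-likelihood of $Y_1,\dots,Y_n$, on the open set of parameters that give positive density to every observation. Since $L_n$ is unbounded above, a maximum likelihood estimator is customarily defined as a local maximum.

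Smith (1985), Dombry (2015) and B\"ucher and Segers (2017) developed the large-sample theory of such a local maximum. Zhang and Shaby (2022) studied its uniqueness and global optimality for exact GEV samples as $n\to\infty$. Carl, Padoan and Rizzelli (2025) obtained a unique maximizer, with probability tending to one and over an expanding range of shapes, for block maxima of time series. Zhang and Shaby also showed that, for any nonconstant sample, each cross section at a fixed $\xi$ in the relevant range has a single maximizer. They asked how large a sample must be before its behavior becomes asymptotic.

For a fixed sample there is a long-standing conjecture. When $\xi<0$, the GEV likelihood of $Y_1,\dots,Y_n$ is the three-parameter Weibull likelihood of $-Y_1,\dots,-Y_n$. Rockette, Antle and Klimko (1974) observed that a local maximum of this likelihood is accompanied by a saddle point, and they conjectured that there are never more than two stationary points. Gourdin, Hansen and Jaumard (1994) gave a global optimization algorithm for the problem. A variant of it assumes the conjecture, and no sample was found on which the variant failed (GERAD, 1992). Tzavelas (2012) gave a rule for the parity of the number of stationary points. We know of no earlier proof or counterexample.

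Our main result shows that the conjecture is false, that the number of local maxima is unbounded, and that no restriction on the shape restores uniqueness.

\begin{theorem}[Local maxima of the GEV likelihood]\label{thm:gev}\leavevmode
\begin{enumerate}
\item[(a)] For every sufficiently large $n$, there is a nonempty open set of samples in $\R^n$ for which $L_n$ has at least $n^{1/5}$ strict local maxima with $-1<\xi<0$.
\item[(b)] Let $I\subset(-1,\infty)$ be any nonempty open interval. For every sufficiently large $n$, there is a nonempty open set of samples in $\R^n$ for which $L_n$ has at least two strict local maxima with $\xi\in I$.
\end{enumerate}
\end{theorem}

\begin{remark}
The number and shapes of the local maxima are invariant under increasing affine maps of the data. The samples in the theorem therefore have positive probability under every GEV distribution, and no sample size is large enough to make uniqueness certain.
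\end{remark}

\begin{remark}\label{rem:example}
The conjecture can be refuted by a short calculation, on which the proofs below do not depend. Take $n=1000$ observations equal to $0,-2,-7,-13$, with multiplicities $1,429,569,1$. Fix the upper endpoint $\beta=\mu-\tau/\xi$ and maximize over the other two parameters, using \eqref{eq:ell}. After rounding, the results are
\[
\begin{array}{c|ccccc}
\beta & 0.001 & 0.1 & 3 & 36 & 1000\\ \hline
\xi & -0.48 & -0.47 & -0.27 & -0.05 & -0.002\\
L_n & -2299 & -2296 & -2301 & -2294 & -2295
\end{array}
\]
So there are two local maxima, near $\xi=-0.47$ and $\xi=-0.05$, with a saddle point between them. Both lie in the regular range $\xi>-1/2$.
\end{remark}

The extra maxima need not disappear as more blocks are observed.

\begin{corollary}[Fixed block size]\label{cor:blocks}
Let $N$ and $s$ be positive integers. There are an absolutely continuous distribution $G$ in a max-domain of attraction and a constant $c>0$ with the following property. If $Y_1,Y_2,\dots$ are maxima of disjoint blocks of $s$ independent draws from $G$, then almost surely, for all large $n$, $L_n$ has $N$ local maxima with $-1<\xi<0$ that are separated by valleys of depth at least $cn$. For $N=2$, the shapes can be placed in any prescribed open subinterval of $(-1,\infty)$.
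\end{corollary}

Threshold exceedances $X_1,\dots,X_n>0$ are fitted with the generalized Pareto log-likelihood
\[
L_n^{\rm GP}(\sigma,\xi)=-n\log\sigma-\Big(1+\frac1\xi\Big)\sum_{i=1}^n\log\Big(1+\frac{\xi X_i}{\sigma}\Big).
\]
Up to a Poisson term for the number of exceedances, this is also the point process likelihood for the GEV parameters (Coles, 2001, Chapter 7). Grimshaw (1993) worked with a single likelihood equation for it and noted that this equation may have several roots. Here we can count them.

\begin{theorem}[Local maxima of the generalized Pareto likelihood]\label{thm:gp}\leavevmode
\begin{enumerate}
\item[(a)] If the sample has $k$ distinct values, then $L_n^{\rm GP}$ has at most $2k-2$ stationary points and at most $k-1$ local maxima.
\item[(b)] Let $I_1,\dots,I_{k-1}$ be disjoint nonempty open subintervals of $(-1,\infty)$. For every sufficiently large $n$, some sample of size $n$ with $k$ distinct values has a strict local maximum with $\xi\in I_j$ for each $j$.
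\item[(c)] For every $n\ge2$ and $\varepsilon>0$, some sample of size $n$ has at least $n/4-1$ strict local maxima with $|\xi|<\varepsilon$.
\end{enumerate}
\end{theorem}

Both theorems rest on data whose profile likelihood is almost constant. For Theorem \ref{thm:gev}(a), we place a cluster of observations near the endpoint and argue in two steps:
\begin{enumerate}
\item[\textbf{(I)}] We find a function $\Phi$, nearly independent of the cluster, such that the profile likelihood takes one common value wherever the mean log-distance from the data to the endpoint equals $\Phi$.
\item[\textbf{(II)}] We choose the cluster, as the zero set of a perturbed Chebyshev polynomial, so that this equality holds at more than $2n^{1/5}$ endpoints.
\end{enumerate}

Section \ref{sec:prelim} reduces the problem to a function of one variable. Section \ref{sec:many} carries out (I) and (II). Section \ref{sec:two} proves Theorem \ref{thm:gev}(b) and Corollary \ref{cor:blocks}, and Section \ref{sec:gp} proves Theorem \ref{thm:gp}. The longer calculations are in the appendices.

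\section{Preliminaries}\label{sec:prelim}

\subsection{The likelihood in terms of the endpoint}

For $\xi\ne0$, put $\beta=\mu-\tau/\xi$, $\alpha=-1/\xi$ and $\sigma=\tau/|\xi|$. The GEV density at $y$ is then
\[
|\alpha|\,\sigma^{-\alpha}x^{\alpha-1}\exp\{-(x/\sigma)^\alpha\},\qquad x=|y-\beta|.
\]
On the \emph{Weibull branch} $\alpha>0$, set $v_i=-Y_i$ and $b=\beta$. On the \emph{Fr\'echet branch} $\alpha<0$, set $v_i=Y_i$ and $b=-\beta$. In both cases $|Y_i-\beta|=v_i+b$, and the support condition is $b>-\min_i v_i$.

For a nondegenerate probability measure $P$ with compact support, and $b>-\min\operatorname{supp}P$, define
\[
M(\alpha,b)=\int(v+b)^\alpha\,dP(v),\qquad F(b)=\int\log(v+b)\,dP(v),
\]
\begin{equation}\label{eq:ell}
\ell(\alpha,b)=\log|\alpha|-\log M(\alpha,b)+(\alpha-1)F(b).
\end{equation}
When $P$ is the empirical measure of the $v_i$, the maximum of $L_n$ over $\sigma$ is $n\{\ell(\alpha,b)-1\}$. It is attained at $\sigma^\alpha=M(\alpha,b)$.

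\subsection{Profile likelihood}

Fix a branch. We have $\partial_\alpha^2\ell\le-\alpha^{-2}$, and $\ell\to-\infty$ as $\alpha\to0$ or $|\alpha|\to\infty$. Hence $\ell(\cdot,b)$ has a unique maximizer $\alpha(b)$, which is analytic in $b$. The profile likelihood is
\[
\PL(b)=\ell(\alpha(b),b).
\]
For fixed $b$, $L_n$ is strictly concave in $(\alpha,\alpha\log\sigma)$. So the local maxima of $L_n$ on the branch correspond one-to-one to those of $\ell$, and to those of $\PL$. On the Weibull branch they all have $-1<\xi<0$, because $\partial_b\ell<0$ when $0<\alpha\le1$.

Suppose that $P$ has finite support. If $|\alpha|$ is small, then $\ell(\alpha,b)\to+\infty$ as $b$ decreases to its lower limit. Thus $\PL$ is analytic and not constant, and its local extrema are strict and isolated. This gives a way to count them.

\begin{lemma}\label{lem:count}
A nonconstant analytic function on an interval that takes the same value at $m$ points has at least $\lfloor(m-1)/2\rfloor$ strict local maxima between the first and the last of them.
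\end{lemma}
\begin{proof}
There is a strict local extremum between any two consecutive points. The local extrema in a compact subinterval are finite in number, and they alternate between maxima and minima.
\end{proof}

\begin{proposition}[Stability]\label{prop:stable}
Let $P$ have finite support. Suppose that $\PL$ has $N$ distinct local maxima, with shapes in open sets $I_1,\dots,I_N$. Then there are disjoint compact intervals $B_1,\dots,B_N$ and constants $c,\varepsilon>0$ with the following property. Let $P'$ be within Prokhorov distance $\varepsilon$ of $P$ and be supported within distance $\varepsilon$ of $\operatorname{supp}P$. Then the maximum over $B_j$ of the profile of $P'$ exceeds its values at the ends of $B_j$ by at least $c$, and the fitted shape lies in $I_j$ throughout $B_j$.
\end{proposition}
\begin{proof}
Take for the $B_j$ short intervals around the local maxima, which are strict. As $\varepsilon\to0$, the function $\ell$ for $P'$ converges locally uniformly to that for $P$. By strict concavity in $\alpha$, the maximizers $\alpha(b)$ and the profiles converge uniformly on each $B_j$.
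\end{proof}

In particular, the samples with $N$ local maxima in given open sets of shapes form an open set. Also, a finitely supported $P$ with $N$ local maxima yields such samples of every large size $n$, by rounding its weights to multiples of $1/n$.

\section{Proof of Theorem \ref{thm:gev}(a)}\label{sec:many}

We work on the Weibull branch with $n$ large. All constants implied by $O(\cdot)$ and $\asymp$ are absolute. Set
\[
m=2\lceil n^{1/5}\rceil+1,\qquad K=\lceil n^{0.64}\rceil,\qquad \delta=n^{0.21}/K.
\]

The sample $v_1,\dots,v_n$ will consist of a \emph{bulk} of $n-K$ points and a \emph{cluster} of $K$ points. In the bulk, $\lfloor(n-K)/2\rfloor$ points equal $1$ and the others equal a number $t\in[e^2,e^3]$. Let
\[
M_0(\eta)=\frac1n\sum_{\rm bulk}v_i^{1+\eta},\qquad F_0=\frac1n\sum_{\rm bulk}\log v_i,
\]
\[
c_0=(\log M_0)'(0)-1,\qquad c_1=(\log M_0)''(0)+1,\qquad c_2=\frac1{M_0(0)},\qquad \lambda=\frac{2K^2}{n^2c_1c_2}.
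\]
Then $c_1\asymp c_2\asymp1$ and $\lambda\asymp(K/n)^2$. We choose $t$ so that
\begin{equation}\label{eq:tune}
nF_0+K\log(\lambda/4)=nc_0 .
\end{equation}
This is possible by the intermediate value theorem. Indeed, $c_0-F_0-(K/n)\log(\lambda/4)$ is continuous in $t$ and converges to $u\tanh u-1$ with $u=\frac12\log t$. This limit is negative at $t=e^2$ and positive at $t=e^3$. The cluster will lie in $[0,\lambda]$.

\subsection{Step (I) and its proof}

Let $\bar v$ be the mean of the whole sample, and let
\[
\mathcal D=\{b\in\mathbb C\setminus(-\infty,0]:\ n^{-2}<|b|<n^{-1.1}\}.
\]
Complex powers and logarithms are principal.

\begin{proposition}[Step \textbf{(I)}]\label{prop:step1}
For every cluster in $[0,\lambda]^K$ there is a holomorphic function $\Phi$ on $\mathcal D$, jointly continuous in $b$ and the cluster, such that $\Phi(\bar b)=\overline{\Phi(b)}$ and, uniformly,
\begin{equation}\label{eq:Phi}
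n\Phi(b)=nc_0+2K\sqrt{b/\lambda}+O(n^{-1/20}).
\end{equation}
Moreover, if $b\in\mathcal D$ is real and $F(b)=\Phi(b)$, then $\PL(b)=-\log\bar v$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:many}.
\end{proof}

We therefore need $F$ to behave like a constant plus a multiple of $\sqrt b$. The cluster enters $nF$ through the logarithm of the polynomial $\prod(b+v_i)$. The logarithm of a Chebyshev polynomial has this square-root behavior just outside the interval that contains its zeros.

\subsection{Step (II) and its proof}

To turn approximate agreement into exact agreement at $m$ points, we need an interpolation scheme with a small norm. Put $x_0=1-\delta$, and let $\Delta$ be the closed disc
\[
\Delta=\Big\{x\in\mathbb C:\ \Big|\frac{x-x_0}{1-x_0x}\Big|\le1-\frac1m\Big\}.
\]

\begin{lemma}\label{lem:interp}
Every $x\in\Delta$ satisfies $|x|\le1-\delta/(2m)$ and $|1-x|\le2m\delta$. There are distinct real points $x_1,\dots,x_m$ inside $\Delta$, and a linear map $T$ that sends each function $f$ holomorphic near $\Delta$ to a polynomial of degree at most $K$, such that
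\[
Tf(x_i)=f(x_i),\qquad Tf(0)=0,\qquad \max_{|x|=1}|Tf(x)|\le C\log m\,\max_\Delta|f|,
\]
where $C$ is absolute. If $f(\bar x)=\overline{f(x)}$, then $Tf$ has real coefficients.
\end{lemma}
\begin{proof}
See Appendix \ref{app:many}.
\end{proof}

We use the change of variable
\[
b(x)=\frac{\lambda(1-x)^2}{4x},\qquad\text{so that}\qquad \frac{x+x^{-1}}2=1+\frac{2b(x)}\lambda .
\]
For $x=e^{-\omega}\in\Delta$, Lemma \ref{lem:interp} gives $\operatorname{Re}\omega\ge\delta/(2m)\asymp n^{0.01}/K$ and $|\omega|=O(n^{0.41}/K)$. Hence $\sinh(\omega/2)$ has positive real part and equals $\sqrt{b(x)/\lambda}$. Also $|b(x)|^{1/2}\asymp K|\omega|/n$ lies between constant multiples of $n^{-0.99}$ and $n^{-0.59}$. So $b(\Delta)\subset\mathcal D$.

\begin{proposition}[Step \textbf{(II)}]\label{prop:step2}
There is a cluster in $(0,\lambda)^K$ for which $F(b(x_i))=\Phi(b(x_i))$ for $i=1,\dots,m$.
\end{proposition}
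\begin{proof}
Let $\mathcal Q$ be the compact convex set of real polynomials $q$ of degree at most $K$ such that $q(0)=1$ and $|q-1|\le1/2$ on the unit circle. Following the construction of the Bernstein--Szeg\H{o} polynomials (Szeg\H{o}, 1975, Section 2.6), define $\Pi_q$ by
\begin{equation}\label{eq:Pi}
\Pi_q(b(x))=(\lambda/4)^K\{x^{-K}q(x)+x^Kq(1/x)\}.
\end{equation}
Since $x^j+x^{-j}$ is a polynomial of degree $j$ in $x+x^{-1}$, $\Pi_q$ is a real monic polynomial of degree $K$ in $b$.

At $x=e^{\mathrm i j\pi/K}$, for $j=0,\dots,K$, we have $b(x)=-\lambda\sin^2\{j\pi/(2K)\}$. There the right side of \eqref{eq:Pi} equals $2(\lambda/4)^K(-1)^j\operatorname{Re}q(x)$, which has sign $(-1)^j$. Therefore $\Pi_q$ has $K$ simple zeros in $(-\lambda,0)$, and they depend continuously on $q$. Take their negatives as the cluster, and let $\Phi_q$ be the function given by Proposition \ref{prop:step1}. For $b>0$,
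\begin{equation}\label{eq:nF}
nF(b)=\log\Pi_q(b)+\sum_{\rm bulk}\log(v_i+b).
\end{equation}

Near $\Delta$, define
\[
U_q(x)=\Big(\frac{4x}{\lambda}\Big)^{K}\exp\Big\{n\Phi_q(b(x))-\sum_{\rm bulk}\log(v_i+b(x))\Big\},\qquad
f_q(x)=U_q(x)-1-x^{2K}q(1/x).
\]
The sum over the bulk equals $nF_0+O(n^{-0.1})$. By \eqref{eq:tune} and \eqref{eq:Phi},
\[
U_q(e^{-\omega})=\exp\{2K\sinh(\omega/2)-K\omega+O(n^{-1/20})\}=1+O(n^{-1/20})
\]
on $\Delta$, because $K|\omega|^3=O(n^{1.23}/K^2)=O(n^{-1/20})$. The polynomial $x^Kq(1/x)$ is bounded by $3/2$ on the unit disc, so on $\Delta$
\[
|x^{2K}q(1/x)|\le\tfrac32\exp\{-K\delta/(2m)\}=O(n^{-1/20}).
\]
Thus $\max_\Delta|f_q|=O(n^{-1/20})$, uniformly in $q\in\mathcal Q$.

By Lemma \ref{lem:interp}, for large $n$ the map $q\mapsto1+Tf_q$ is a continuous map of $\mathcal Q$ into itself. Brouwer's theorem gives a fixed point $q$, and for this $q$
\[
q(x_i)+x_i^{2K}q(1/x_i)=U_q(x_i),\qquad i=1,\dots,m.
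\]
Multiply by $(\lambda/4)^Kx_i^{-K}$, take logarithms, and use \eqref{eq:Pi} and \eqref{eq:nF}. The result is $F(b(x_i))=\Phi_q(b(x_i))$.
\end{proof}

\subsection{Completing the proof}

For the sample just constructed, Propositions \ref{prop:step1} and \ref{prop:step2} show that $\PL$ equals $-\log\bar v$ at the $m$ distinct positive numbers $b(x_i)$. By Lemma \ref{lem:count}, it has at least $(m-1)/2\ge n^{1/5}$ strict local maxima. By Proposition \ref{prop:stable}, so does the profile of every sufficiently close sample. This proves Theorem \ref{thm:gev}(a). \qed

\section{Proof of Theorem \ref{thm:gev}(b)}\label{sec:two}

We start from a two-point distribution whose profile has a valley at the desired shape. We then add two rare outliers, which cut the profile off and create maxima beside the valley. By shrinking $I$, we may assume that it lies in $(-1,0)$ or in $(0,\infty)$.

\subsection{Two-point distributions}

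Let $\ell_0$ be the function \eqref{eq:ell} for the measure $P_0$ that has mass $p$ at $0$ and mass $1-p$ at $1$.

\begin{proposition}\label{prop:twopoint}\leavevmode
\begin{enumerate}
\item[(A)] For every $\alpha^*>1$, there are $p\in(0,1/2)$ and $b^*>0$ with the following properties on the Weibull branch. The function $\alpha(b)$ is strictly increasing and $\alpha(b^*)=\alpha^*$. The profile is strictly decreasing on $(0,b^*]$ and strictly increasing on $[b^*,\infty)$.
\item[(B)] For every nonempty open interval $I\subset(0,\infty)$, there are $p\in(0,1/2)$, $a>0$ and $b_0>0$ such that $\ell_0(\alpha,b)+a\alpha$, restricted to $\{\alpha<0,\ b\ge b_0\}$, has two strict local maxima with $-1/\alpha\in I$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:two}.
\end{proof}

\subsection{The effect of two outliers}

Fix $b_0>0$. Let $P_\varepsilon$ be $(1-2\varepsilon)P_0$ plus a mass $\varepsilon$ at $-b_0$ and a mass $\varepsilon$ at a distant point $R$. Let $\ell_\varepsilon$ be the corresponding function \eqref{eq:ell}. We consider two cases.
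\begin{itemize}
\item \emph{Weibull case.} Fix $\alpha_0>1$ and take $R=\varepsilon^{-1/\alpha_0}$. On $\{\alpha>1,\ b>0\}$, let $\ell_\infty=\ell_0$ where $b\ge b_0$ and $\alpha\le\alpha_0$, and let $\ell_\infty=-\infty$ elsewhere.
\item \emph{Fr\'echet case.} Fix $a>0$ and take $R=e^{a/\varepsilon}$. On $\{\alpha<0,\ b>0\}$, let $\ell_\infty=\ell_0+a(\alpha-1)$ where $b\ge b_0$, and let $\ell_\infty=-\infty$ elsewhere.
\end{itemize}

\begin{proposition}\label{prop:walls}
In either case, let $\mathcal R$ be a compact rectangle in the stated region. Suppose that the maximum of $\ell_\infty$ over $\mathcal R$ is finite and is not attained on the boundary of $\mathcal R$. Then, for all small $\varepsilon$, $\ell_\varepsilon$ has a local maximum in the interior of $\mathcal R$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:two}.
\end{proof}

\subsection{Completing the proof}

If $I\subset(0,\infty)$, apply Proposition \ref{prop:walls} to small disjoint rectangles around the two maxima in Proposition \ref{prop:twopoint}(B).

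If $I\subset(-1,0)$, choose $1<\alpha_-<\alpha^*<\alpha_0<\alpha_+$ such that $-1/\alpha\in I$ for all $\alpha\in[\alpha_-,\alpha_+]$. Take $p$ and $b^*$ from Proposition \ref{prop:twopoint}(A), and take $b_0<b^*$ with $\alpha(b_0)>\alpha_-$. On the rectangle $[\alpha_-,\alpha_+]\times[b_0/2,b^*]$, the only maximizer of $\ell_\infty$ is the interior point $(\alpha(b_0),b_0)$. On the rectangle $[\alpha_-,\alpha_+]\times[b^*,b_+]$ with $b_+$ large, no side contains a maximizer:
\begin{itemize}
\item on $b=b^*$, because the profile increases to the right of $b^*$;
\item on $\alpha=\alpha_+$, because $\ell_\infty=-\infty$ there;
\item on $\alpha=\alpha_-$, because $\alpha(b)\ge\alpha^*$ and concavity give $\ell_0(\alpha_-,b)<\ell_0(\alpha^*,b)$;
\item on $b=b_+$, because $\ell_0=\log\alpha-\log b+o(1)$ as $b\to\infty$, uniformly for $\alpha\in[\alpha_-,\alpha_+]$.
\end{itemize}
So Proposition \ref{prop:walls} applies to both rectangles, and their interiors are disjoint.

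In either case, for small $\varepsilon$ the four-point measure $P_\varepsilon$ has two local maxima with shapes in $I$. Proposition \ref{prop:stable} now gives Theorem \ref{thm:gev}(b). \qed

\begin{proof}[Proof of Corollary \ref{cor:blocks}]
Take a sample from Theorem \ref{thm:gev} with the required $N$ local maxima. Spread each atom of its empirical measure uniformly over a short interval, and let $G^s$ be the resulting distribution function. This is the law of a block maximum from $G$. The function $G$ is absolutely continuous, and $1-G$ is asymptotically linear at its upper endpoint, so $G$ lies in a max-domain of attraction. If the intervals are short enough, then almost surely the empirical measure of the block maxima eventually satisfies the hypotheses of Proposition \ref{prop:stable}. Multiplying the profile by $n$ gives the depth $cn$.
\end{proof}

\section{Proof of Theorem \ref{thm:gp}}\label{sec:gp}

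Let $P$ be the empirical measure of the exceedances and put $z=\xi/\sigma$, so that $z>-1/\max\operatorname{supp}P$. Define
\[
u_z(x)=\frac{\log(1+zx)}{z},\qquad u_0(x)=x,\qquad
S_P(z)=\int u_z\,dP=\int_0^\infty\frac{P((s,\infty))}{1+zs}\,ds .
\]
Then $L_n^{\rm GP}/n=-\log\sigma-zS_P(z)-S_P(z)/\sigma$. For fixed $z$, the only stationary point is the maximizer $\sigma=S_P(z)$, whose shape is $\xi=zS_P(z)$. It remains to study the profile
\begin{equation}\label{eq:gpprofile}
\PL_P(z)=-\log S_P(z)-zS_P(z)-1 .
\end{equation}

\subsection{The upper bound}

Let $x_1<\dots<x_k$ be the atoms of $P$, and put $R(z)=\{\int(1+zx)^{-1}dP\}^{-1}$. Differentiating \eqref{eq:gpprofile} gives
\begin{equation}\label{eq:E}
E(z):=S_P(z)-\frac{R(z)-1}{z}=z\,S_P(z)\,R(z)\,\PL_P'(z).
\end{equation}
The zeros of $1/R$ are simple and lie at $-1/s_j$ with $x_j<s_j<x_{j+1}$, for $j=1,\dots,k-1$. The rational function $(R-1)/z$ is bounded at infinity. Setting $s_0=0$, we can therefore write it as $\sum_{j=0}^{k-1}r_j/(1+zs_j)$. Thus
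\[
E(z)=\int_{[0,x_k]}\frac{\kappa(ds)}{1+zs},
\]
where $\kappa$ is the measure $P((s,\infty))\,ds$ minus point masses $r_j$ at the points $s_j$.

Suppose that $E$ has $2k$ zeros $z_1,\dots,z_{2k}$, repeated according to multiplicity. By partial fractions, $\kappa$ annihilates $\pi(s)/\prod_i(1+z_is)$ for every polynomial $\pi$ of degree at most $2k-1$. Take $\pi(s)=s\prod_{j=1}^{k-1}(s-s_j)^2$. It vanishes at every point mass, so the integral is strictly positive, which is a contradiction.

Hence $E$ has at most $2k-1$ zeros with multiplicity, and by \eqref{eq:E} $\PL_P'$ has at most $2k-2$. As $z\downarrow-1/x_k$ we have $S_P\to\infty$ and $R\to0$, so $\PL_P'<0$ near the left end. Each local maximum is therefore preceded by its own local minimum, and there are at most $k-1$ local maxima. This proves (a). \qed

\subsection{A distribution with constant profile}

Let $W$ be the principal branch of the Lambert function, so that $W(z)e^{W(z)}=z$. Let $\nu$ be the law of $(\sin V/V)\,e^{V\cot V}$, with $V$ uniform on $(0,\pi)$. It has no atoms, and its support is $[0,e]$. Kalugin, Jeffrey and Corless (2011) proved that $W'(z)=\int x(1+zx)^{-1}d\nu(x)$. By integration and analytic continuation,
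\[
\int\log(1+zx)\,d\nu(x)=W(z),\qquad z>-1/e .
\]
Substituting $S_\nu(z)=W(z)/z=e^{-W(z)}$ into \eqref{eq:gpprofile} gives
\begin{equation}\label{eq:flat}
\PL_\nu(z)=-1\qquad\text{for all }z>-1/e .
\end{equation}
For data distributed as $\nu$, every shape $\xi=W(z)\in(-1,\infty)$ fits equally well. Parts (b) and (c) follow from two ways of discretizing $\nu$.

\subsection{Prescribed shapes}

Let $N=k-1\ge1$. Pick nonzero $\xi_j\in I_j$ and put $z_j=\xi_je^{\xi_j}$. Consider the $2N+1$ functions $1$, $u_{z_j}$ and $\partial_zu_z|_{z=z_j}$ on $[0,e]$. The derivative of any combination of them has the form $\pi(x)/\prod_j(1+z_jx)^2$ with $\deg\pi\le2N-1$. By Rolle's theorem, a nontrivial combination has at most $2N$ zeros, so the functions form a Chebyshev system.

For such a system, a measure with infinite support has an upper principal representation (Karlin and Studden, 1966, Chapter II). That is, there is a probability measure $P$ with atoms $0<x_1<\dots<x_N<x_{N+1}=e$ that gives all $2N+1$ functions the same integrals as $\nu$ does. In particular $S_P(z_j)=S_\nu(z_j)$.

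We claim that $S_P(z)>S_\nu(z)$ for every $z>-1/e$ other than $0,z_1,\dots,z_N$. Choose a nontrivial combination $\psi$ of $u_z$ and the $2N+1$ functions above that has double zeros at $x_1,\dots,x_N$ and a zero at $e$. Then
\[
\psi'(x)=\frac{\pi(x)}{(1+zx)\prod_j(1+z_jx)^2},\qquad\deg\pi\le2N .
\]
The polynomial $\pi$ vanishes at $x_1,\dots,x_N$ and once in each interval $(x_j,x_{j+1})$. After rescaling, $\pi(x)=\prod_{i=1}^{2N}(x-y_i)$ with distinct $y_i\in(0,e)$. So $\psi$ increases on $(0,x_1)$, and it decreases and then increases on each $(x_j,x_{j+1})$. Hence $\psi<0$ away from the atoms. By partial fractions, the coefficient of $u_z$ in $\psi$ is
\[
c=\frac{\prod_i(1+zy_i)}{\prod_j(z-z_j)^2}>0 .
\]
Therefore $c\{S_P(z)-S_\nu(z)\}=\int\psi\,d(P-\nu)=-\int\psi\,d\nu>0$, as claimed.

The expression $-\log S-zS$ is strictly decreasing in $S$ as long as $zS>-1$. By \eqref{eq:flat}, $\PL_P$ equals $-1$ at $z_j$ and is smaller at all nearby points. It thus has a strict local maximum at each $z_j$, with shape $\xi_j$. Rounding the $k$ weights to multiples of $1/n$ changes $\PL_P$ and $zS_P(z)$ by $o(1)$, locally uniformly, so these maxima persist. This proves (b). \qed

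\subsection{Linearly many maxima}

By Lagrange inversion, the coefficient of $z^j$ in $e^{nW(z)}$ is $n(n-j)^{j-1}/j!$. It vanishes for $j=n\ge2$, so
\[
Z_n(z):=\sum_{j=0}^{n-1}\frac{n(n-j)^{j-1}}{j!}\,z^j=e^{nW(z)}+O(z^{n+1}).
\]
This polynomial is the grand partition function of hard rods on a circle, and its zeros are real. We derive this from the theorem of Chudnovsky and Seymour (2007) that the independence polynomial of a claw-free graph has only real zeros.

Take $nH$ equally spaced points on a circle, and join two of them if they are fewer than $H$ steps apart. Every neighborhood is a union of two cliques, so the graph is claw-free. For $1\le j\le n$, the number of independent sets of size $j$ is
\[
\frac{nH}{j}\binom{(n-j)H+j-1}{j-1}.
\]
As $H\to\infty$, the independence polynomial evaluated at $z/H$ converges to $Z_n(z)$. By Hurwitz's theorem and the positivity of the coefficients, $Z_n(z)=\prod_{i=1}^{n-1}(1+zx_i)$ with all $x_i>0$.

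Let $P$ be the empirical measure of $x_1,\dots,x_{n-1}$ and $0$. Then $\int\log(1+zx)\,dP=W(z)+O(z^{n+1})$, so $P$ and $\nu$ share their first $n$ moments. Let $y_1,\dots,y_d$ be the distinct positive atoms of $P$. The polynomial $x\prod_j(x-y_j)^2$ has integral zero under $P$ and a positive integral under $\nu$. Hence $2d+1>n$, that is, $d\ge n/2$.

Now let $y_1,\dots,y_d$ vary with their multiplicities fixed, and move the observation at $0$ to $y_0$. Consider the divided differences of $S_P-S_\nu$ at $(z_1)$, $(z_1,z_2)$, \dots, $(z_1,\dots,z_d)$. They are analytic in all the variables. When $z_1=\dots=z_d=0$, they are nonzero multiples of the differences between the first $d$ moments of $P$ and of $\nu$. So they vanish at the initial configuration, and their Jacobian in $y_1,\dots,y_d$ is a nonzero multiple of a Vandermonde determinant.

By the implicit function theorem, they can be made to vanish for any small $y_0>0$ and any small distinct $z_1,\dots,z_d$. The resulting sample has $\PL_P(z_j)=-1$ for all $j$. By part (a) the profile is not constant. Lemma \ref{lem:count} gives at least $\lfloor(d-1)/2\rfloor\ge n/4-1$ strict local maxima between the $z_j$. Their shapes $zS_P(z)$ are as close to $0$ as we wish. This proves (c). \qed

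\section{Discussion}

We have shown that uniqueness of the extreme value likelihood fit cannot be deduced from the form of the likelihood. It depends on the data being close to the model. The conjecture of Rockette, Antle and Klimko fails for a sample with four distinct values, and the number of local maxima can grow as a power of the sample size. For threshold exceedances, the worst case lies between $n/4-1$ and $n-1$.

In practice, a converged local search does not certify that the best local maximum has been found, even when the shape is confined to a narrow interval. The maxima in Corollary \ref{cor:blocks} are separated by differences of order $n$, which a bounded penalty or log-prior cannot offset. Both problems reduce to a profile in one variable, however, and that profile is cheap to inspect. For the generalized Pareto model, Theorem \ref{thm:gp}(a) limits the number of roots to be found.

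Our results for the GEV model are less complete. The exponent $1/5$ comes from the method, and we prove no upper bound. The maxima built in Section \ref{sec:many} have shapes close to $-1$, and the construction needs a very large $n$. We do not know whether the number of local maxima with shapes in a fixed compact subset of $(-1,\infty)$ is bounded. A natural next step is to decide whether the GEV family, like the generalized Pareto family in \eqref{eq:flat}, admits a distribution whose profile is exactly constant.

\appendix

\section{Proofs concerning the cluster}\label{app:many}

\subsection{Proof of Proposition \ref{prop:step1}}

Write $\alpha=1+\eta$ and
\[
J(\eta,b)=\log\frac{M(1+\eta,b)}{\bar v}-\log(1+\eta),
\]
so that
\begin{equation}\label{eq:ellJ}
\ell(1+\eta,b)=\eta F(b)-J(\eta,b)-\log\bar v .
\end{equation}
We expand $J$ for $b\in\mathcal D$ and complex $\eta$ with $|\eta|\le1/\log n$. Put $\varepsilon_n=(K/n)^3\log n=O(n^{-1.08}\log n)$.

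For a point $v$ of the bulk,
\[
(v+b)^{1+\eta}-(v+b)=v^{1+\eta}-v+O(|\eta||b|).
\]
For a point $v$ of the cluster, $u=v+b$ satisfies $0<|u|\le2\lambda$ and $|\arg u|<\pi$. Hence
\[
|u^{1+\eta}-u|\le|\eta|\,|u|\,|\log u|\,e^{|\eta||\log u|}
=O\Big(|\eta|\,|u|^{1-|\eta|}\big(\pi+\big|\log|u|\big|\big)\Big)=O(|\eta|\lambda\log n).
\]
We also have $M(1,b)=\bar v+b$ exactly, and $\bar v=M_0(0)+O(\varepsilon_n)$. Summing over the sample,
\[
\frac{M(1+\eta,b)}{\bar v}=\frac{M_0(\eta)}{M_0(0)}+c_2b+O\big(|\eta||b|+(|\eta|+|b|)\varepsilon_n\big).
\]
Therefore
\[
J(\eta,b)=c_0\eta+\tfrac12c_1\eta^2+c_2b+O\big(|\eta|^3+|\eta||b|+|b|^2+(|\eta|+|b|)\varepsilon_n\big).
\]

Let $\eta_0=\sqrt{2c_2b/c_1}$ and $\eta=\eta_0y$ with $|y-1|\le1/2$. The last display becomes
\begin{equation}\label{eq:Jy}
\frac{J(\eta,b)}{\eta}=c_0+\frac{c_1\eta_0}{2}\Big(y+\frac1y\Big)+O(|b|+\varepsilon_n).
\end{equation}
The left side is holomorphic in $(y,b)$. On $\mathcal D$ we have $|\eta_0|\asymp|b|^{1/2}>1/n$, so $(|b|+\varepsilon_n)/|\eta_0|\to0$ uniformly. By Cauchy's estimate and Rouch\'e's theorem, the $y$-derivative of \eqref{eq:Jy} has exactly one zero in $|y-1|<1/4$. This zero is simple and satisfies $y-1=O\{(|b|+\varepsilon_n)/|\eta_0|\}$.

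Define $\Phi(b)$ as the value of $J/\eta$ at this zero. Because the zero is unique and simple, $\Phi$ is holomorphic in $b$, jointly continuous in $b$ and the cluster, and symmetric under conjugation. Moreover,
\[
\Phi(b)=c_0+\sqrt{2c_1c_2b}+O(|b|+\varepsilon_n).
\]
Since $n\sqrt{2c_1c_2}=2K/\sqrt\lambda$ and $n(|b|+\varepsilon_n)=O(n^{-1/20})$, we obtain \eqref{eq:Phi}.

For real $b$, the zero is real and gives a point $\eta>0$ at which $\partial_\eta J=J/\eta=\Phi(b)$. If $F(b)=\Phi(b)$, this $\eta$ is a stationary point of the concave function \eqref{eq:ellJ}, and $\eta F-J=0$ there. Hence $\PL(b)=-\log\bar v$. \qed

\subsection{Proof of Lemma \ref{lem:interp}}

Put $\varrho=1-1/m$. The disc $\Delta$ has the real diameter
\[
\Big[\frac{x_0-\varrho}{1-x_0\varrho},\ \frac{x_0+\varrho}{1+x_0\varrho}\Big]\subset\Big[1-2m\delta,\ 1-\frac{\delta}{2m}\Big].
\]
Since $m\delta\to0$, this proves the first assertion, and it also shows that $|x|\ge1/2$ on $\Delta$.

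Choose distinct real $x_i\le1-\delta/2$ inside $\Delta$, so close to $x_0$ that $\varphi_i(x)=(x-x_i)/(1-x_ix)$ has modulus at least $1-2/m$ on $\partial\Delta$. Let $d=\lfloor K/m\rfloor$. Then $\delta d\asymp n^{0.01}$, so $x_i^d\le e^{-\delta d/2}\le1/m$ for large $n$. The function
\[
B(x)=\prod_{i=1}^m\varphi_i(x)\{1-(x_ix)^d\}
\]
is a real polynomial of degree $md\le K$ that vanishes at every $x_i$. On the unit circle, $|B|\le(1+1/m)^m\le e$. On $\partial\Delta$, $|B|\ge(1-2/m)^m(1-1/m)^m$, which is bounded away from zero.

We use a variant of Hermite's interpolation formula:
\[
Tf(x)=\frac1{2\pi\mathrm i}\oint_{\partial\Delta}\frac xs\cdot\frac{B(s)-B(x)}{B(s)(s-x)}\,f(s)\,ds .
\]
This is a polynomial in $x$ of degree at most $K$. It vanishes at $0$, and it is real when $f$ is conjugate symmetric. Since $B(x_i)=0$ and $0\notin\Delta$, Cauchy's formula gives $Tf(x_i)=f(x_i)$.

For $|x|=1$, the bounds on $B$ give
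\[
|Tf(x)|=O\Big(\max_\Delta|f|\oint_{\partial\Delta}\frac{|ds|}{|s-x|}\Big).
\]
The circle $\partial\Delta$ has radius at most $m\delta$ and lies at distance at least $\delta/(2m)$ from $x$. Its part within distance $r$ of $x$ has length at most $2\pi r$. Summing over dyadic values of $r$ shows that the last integral is $O(\log m)$. \qed

\section{Proofs concerning two-point distributions}\label{app:two}

\subsection{Proof of Proposition \ref{prop:twopoint}}

Let $D=\log(1+1/b)$, which decreases in $b$. Write $\alpha=g/D$ on the Weibull branch and $\alpha=-g/D$ on the Fr\'echet branch, with $g>0$. Substitution in \eqref{eq:ell} gives $\ell_0=A_\pm(g)+C(D)$, with the plus sign on the Weibull branch, where
\begin{align*}
A_+(g)&=\log g-pg-\log(1-p+pe^{-g}),\\
A_-(g)&=\log g-(1-p)g-\log\{p+(1-p)e^{-g}\},\\
C(D)&=\log\{(e^D-1)/D\}-(1-p)D .
\end{align*}
The functions $A_\pm$ are strictly concave. The function $C$ is strictly convex, since $(e^D-1)/D$ is a moment generating function. Its derivative is
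\[
C'(D)=\frac{\rho(D)-1}{D},\qquad \rho(D)=pD+\frac{D}{e^D-1}.
\]
For $p<1/2$, $C'$ increases from $p-1/2$ to $p$. It therefore has a unique zero $D_p$, and $\rho<1$ on $(0,D_p)$. The zero is continuous in $p$. It satisfies $D_p\to0$ as $p\uparrow1/2$, and $pD_p\to1$ as $p\downarrow0$.

\medskip\noindent\textbf{A. The Weibull branch.} The maximizer $g_p$ of $A_+$ solves
\[
\frac1g=p-\frac{pe^{-g}}{1-p+pe^{-g}}.
\]
It is continuous in $p$ and exceeds $1/p$, and $pg_p\to1$ as $p\downarrow0$. We have $\alpha(b)=g_p/D$, and the profile is a constant plus $C(D)$. Its minimum occurs at $\alpha=g_p/D_p$. This ratio tends to $1$ as $p\downarrow0$ and to $\infty$ as $p\uparrow1/2$, so it takes every value $\alpha^*>1$. This proves (A).

\medskip\noindent\textbf{B. The Fr\'echet branch.} Put
\[
w(g)=\frac{p}{p+(1-p)e^{-g}},\qquad r(g)=g\{w(g)-p\}.
\]
Then $A_-'(g)=\{1-r(g)\}/g$, and $r$ increases from $0$ to $\infty$. Let $\gamma$ be the inverse of $r$.

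The function $\ell_0+a\alpha=A_-(g)-ag/D+C(D)$ is maximized in $g$ at the solution $g_a(D)$ of $DA_-'(g)=a$. The derivative in $D$ of the maximum value is $\{\rho(D)-r(g_a(D))\}/D$. Because $A_-'$ is decreasing, on $(0,D_p)$ this derivative has the sign of
\begin{equation}\label{eq:sign}
a-h(D),\qquad\text{where}\quad h(D)=\frac{D\{1-\rho(D)\}}{\gamma(\rho(D))}.
\end{equation}
The function $h$ is positive on $(0,D_p)$ and tends to zero at both ends.

\emph{Every critical point of $h$ is a nondegenerate maximum.} Write $\log h=\log D-k(\rho(D))$, where $k(r)=\log\gamma(r)-\log(1-r)$. Since $w'=w(1-w)$, the quantity
\[
E:=\frac{g\,r'(g)}{r(g)}=1+\frac{gw(1-w)}{w-p}
\]
satisfies $E-1\ge g(1-w)\ge g(1-2w)$. Logarithmic differentiation then gives
\[
g\frac{dE}{dg}=(E-1)\{1+g(1-2w)-(E-1)\}\le E-1 .
\]
Regard $u=1/E\in(0,1)$ and $y=r/(1-r)$ as functions of $r\in(0,1)$. Then
\[
rk'=u+y,\qquad r^2k''=y^2-u+r\frac{du}{dr},\qquad r\frac{du}{dr}=-u^3g\frac{dE}{dg}\ge-u^2(1-u).
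\]
The function $D/(e^D-1)$ is decreasing and convex, so $D\rho'<\rho$ and $\rho''>0$. At a critical point of $h$ we have $D\rho'k'=1$, with $k'$ evaluated at $r=\rho(D)$. It follows that $\rho'>0$ and $u+y=\rho k'>1$. Consequently
\[
r^2(k'^2+k'')>1-u-u^2(1-u)>0,\qquad (\log h)''=-\rho'^2(k'^2+k'')-k'\rho''<0 .
\]
Thus $h$ has exactly one critical point $\tilde D$, its maximizer. By the implicit function theorem, $\tilde D$ is continuous in $p$.

\emph{The shape $\tilde\xi=\tilde D/\tilde g$, where $\tilde g=\gamma(\rho(\tilde D))$, takes every positive value.} As $p\uparrow1/2$, we have $\tilde D\to0$ and $\tilde g\ge\rho(\tilde D)\to1$, so $\tilde\xi\to0$. Now let $p\downarrow0$. The inequality $\rho'(\tilde D)>0$ reads
\[
p>-\frac{d}{dD}\frac{D}{e^D-1}\bigg|_{D=\tilde D}.
\]
The right side is a positive decreasing function of $\tilde D$, so $\tilde D\to\infty$. It is also at least $(\tilde D-1)/(e^{\tilde D}-1)$, so eventually $1/(e^{\tilde D}-1)<p$. Since $\rho(\tilde D)=\tilde g\{w(\tilde g)-p\}$, we obtain
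\[
p\tilde D\le\tilde g\{w(\tilde g)-p\}\le2p\tilde D .
\]
The first inequality and $w(g)\le pe^g$ give $\tilde g\to\infty$, and hence $w(\tilde g)/p\to\infty$. The second gives $\tilde\xi\ge\{w(\tilde g)-p\}/(2p)\to\infty$. The claim follows by continuity.

Finally, choose $p$ with $\tilde\xi\in I$, and choose $a$ slightly below $h(\tilde D)$. Then \eqref{eq:sign} vanishes at two points $D_1<\tilde D<D_2$ close to $\tilde D$. The maximum over $g$ of $\ell_0+a\alpha$ increases on $(0,D_1)$, decreases on $(D_1,D_2)$ and increases on $(D_2,D_p)$. Take $D_0$ slightly above $D_2$, and put $b_0=1/(e^{D_0}-1)$. On $\{b\ge b_0\}=\{D\le D_0\}$ there are strict local maxima at $D_1$ and at $D_0$. Their shapes $D/g_a(D)$ lie in $I$, because $g_a(D)\to\tilde g$ as $(a,D)\to(h(\tilde D),\tilde D)$. This proves (B). \qed

\subsection{Proof of Proposition \ref{prop:walls}}

Set $\ell_\varepsilon=-\infty$ for $b\le b_0$. Let $M$ and $F$ refer to $P_0$. For $b>b_0$, the corresponding quantities for $P_\varepsilon$ are
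\[
(1-2\varepsilon)M+\varepsilon(b-b_0)^\alpha+\varepsilon(R+b)^\alpha,\qquad
(1-2\varepsilon)F+\varepsilon\log(b-b_0)+\varepsilon\log(R+b).
\]
We verify three facts on $\mathcal R$.
\begin{enumerate}
\item[(i)] For fixed small $\varepsilon$, $\ell_\varepsilon\to-\infty$ as $b\downarrow b_0$, uniformly in $\alpha$.
\item[(ii)] If $(\alpha_\varepsilon,b_\varepsilon)\to(\alpha,b)$, then $\limsup\ell_\varepsilon(\alpha_\varepsilon,b_\varepsilon)\le\ell_\infty(\alpha,b)$.
\item[(iii)] $\ell_\varepsilon\to\ell_\infty$ at every point with $b>b_0$ and, in the Weibull case, $\alpha<\alpha_0$.
\end{enumerate}

In the Weibull case, $\varepsilon\log(R+b)\to0$. The term $\varepsilon(R+b)^\alpha$ tends locally uniformly to $0$ for $\alpha<\alpha_0$, and to $\infty$ for $\alpha>\alpha_0$. Since $\alpha>1$, the term $(\alpha-1)\varepsilon\log(b-b_0)$ is bounded above by $o(1)$, and it tends to $-\infty$ as $b\downarrow b_0$. These observations give (i)--(iii).

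In the Fr\'echet case, $\varepsilon\log(R+b)\to a$ and $\varepsilon(R+b)^\alpha\to0$ uniformly, which gives (iii). Put $y=(b-b_0)^\alpha$ and $\kappa=1-1/\alpha$, which is positive and bounded on $\mathcal R$. For $b>b_0$, uniformly on $\mathcal R$,
\begin{align*}
\ell_\varepsilon-\ell_\infty&\le o(1)-\log(1+\varepsilon y/M)+\kappa\varepsilon\log y\\
&\le o(1)+\kappa\varepsilon\log(M/\varepsilon)-(1-\kappa\varepsilon)\log(1+\varepsilon y/M).
\end{align*}
This gives (ii). It also gives (i), since $y\to\infty$ as $b\downarrow b_0$.

By (i), $\ell_\varepsilon$ attains its maximum on $\mathcal R$. An interior maximizer of $\ell_\infty$ is a limit of points covered by (iii), so $\liminf\max_{\mathcal R}\ell_\varepsilon\ge\max_{\mathcal R}\ell_\infty$. By (ii), every limit point of maximizers of $\ell_\varepsilon$ is then a maximizer of $\ell_\infty$, and so lies in the interior of $\mathcal R$. \qed

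\section*{References}
\begingroup
\parindent=0pt \parskip=3pt \small

B\"ucher, A. and Segers, J. (2017). On the maximum likelihood estimator for the generalized extreme-value distribution. \emph{Extremes} \textbf{20}, 839--872.

Carl, D. L., Padoan, S. A. and Rizzelli, S. (2025). Asymptotic theory for the likelihood-based block maxima method in time series. arXiv:2506.17448.

Chudnovsky, M. and Seymour, P. (2007). The roots of the independence polynomial of a clawfree graph. \emph{J. Combin. Theory Ser. B} \textbf{97}, 350--357.

Coles, S. (2001). \emph{An Introduction to Statistical Modeling of Extreme Values}. Springer, London.

Dombry, C. (2015). Existence and consistency of the maximum likelihood estimators for the extreme value index within the block maxima framework. \emph{Bernoulli} \textbf{21}, 420--436.

GERAD (1992). A strong heuristic algorithm for maximum likelihood estimation of the 3-parameter Weibull distribution. \emph{Les Cahiers du GERAD} G-92-26.

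Gourdin, \'E., Hansen, P. and Jaumard, B. (1994). Finding maximum likelihood estimators for the three-parameter Weibull distribution. \emph{J. Global Optim.} \textbf{5}, 373--397.

Grimshaw, S. D. (1993). Computing maximum likelihood estimates for the generalized Pareto distribution. \emph{Technometrics} \textbf{35}, 185--191.

Kalugin, G. A., Jeffrey, D. J. and Corless, R. M. (2011). Stieltjes, Poisson and other integral representations for functions of Lambert $W$. arXiv:1103.5640.

Karlin, S. and Studden, W. J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, New York.

Rockette, H., Antle, C. and Klimko, L. A. (1974). Maximum likelihood estimation with the Weibull model. \emph{J. Amer. Statist. Assoc.} \textbf{69}, 246--249.

Smith, R. L. (1985). Maximum likelihood estimation in a class of nonregular cases. \emph{Biometrika} \textbf{72}, 67--90.

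Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society, Providence.

Tzavelas, G. (2012). A study of the number of solutions of the system of the log-likelihood equations for the 3-parameter Weibull distribution. \emph{Appl. Math.} \textbf{57}, 531--542.

Zhang, L. and Shaby, B. A. (2022). Uniqueness and global optimality of the maximum likelihood estimator for the generalized extreme value distribution. \emph{Biometrika} \textbf{109}, 853--864. arXiv:2008.06400.

\endgroup
\end{document}
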